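\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{tham}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Ladder representations and the Fourier transform]{Jacquet's conjecture for ladder representations via the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. We give a short proof of Gurevich's classification of the ladder representations of $GL_n(E)$ that are distinguished by $GL_n(F)$. The Fourier transform on $F^n$ carries distinction from a derivative of a representation to a derivative of its shifted dual. This reduces both the existence and the vanishing of invariant functionals to the case of one segment, with no analysis of induced representations.
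\end{abstract}

\maketitle

\section{Introduction}

Fix a quadratic extension $E/F$ of $p$-adic fields, with Galois involution $\tau$ and associated quadratic character $\eta$ of $F^\times$. Put $G_n=GL_n(E)$, $H_n=GL_n(F)$ and $\nu=|\det|_E$. A smooth representation $\pi$ of $G_n$ is \textit{distinguished} if $\Hom_{H_n}(\pi,\C)\neq0$, and \textit{$\eta$-distinguished} if $\Hom_{H_n}(\pi,\eta\circ\det)\neq0$. We write $\pi^*=(\pi^\vee)^\tau$ for the Galois twist of the contragredient.

By Flicker \cite{Fli91}, either property forces an irreducible $\pi$ to satisfy $\pi^*\cong\pi$. The converse goes under the name of Jacquet's conjecture. It fails in general, even on a single supercuspidal line \cite{GMM}. It was proved for discrete series by Kable \cite{Kab}, for Speh representations by Matringe \cite{Mat14}, and for the ladder representations of Lapid and M\'inguez \cite{LM} by Gurevich \cite{Gur}. Our purpose is to give a simpler proof of this last result, in its precise form.

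Three invariants of a ladder representation $\pi\cong\pi^*$ enter the statement. The first is the number $t$ of its segments. The second is the number $k$ of proper ladders obtained by cutting it wherever two consecutive segments are not linked. The third is the element $\gamma\in\Z/2\Z$ such that the segments $\Delta\cong\Delta^*$ on the supercuspidal line of $\pi$ are $\eta^\gamma$-distinguished.

\begin{tham}[Gurevich; Theorems \ref{exist}, \ref{odd} and \ref{even} below]\label{main}
Let $\pi$ be a ladder representation with $\pi^*\cong\pi$.
\begin{enumerate}
\item If $k$ is odd, then $\pi$ is $\eta^{\gamma+t+1}$-distinguished and is not $\eta^{\gamma+t}$-distinguished.
\item If $k$ is even, then $\pi$ is both distinguished and $\eta$-distinguished.
\end{enumerate}
In particular, $\pi$ is distinguished or $\eta$-distinguished, and if it is a proper ladder representation, it is not both.
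\end{tham}

The proof in \cite{Gur}, the only earlier one known to us, works with the standard module of $\pi$. A functional on it is built by the analytic continuation of Blanc and Delorme \cite{BD}. The geometric lemma and a combinatorial study of the $H_n$-orbits on flag varieties give a necessary condition for the distinction of standard modules. Together with the description in \cite{LM} of the kernel of the Langlands quotient, this shows that the functional descends to $\pi$. A further argument with derivatives completes the vanishing statement.

We replace all of these steps by one principle. Say that an irreducible representation $\sigma$ has \textit{symmetric support} if $\sigma$ and $\sigma^*$ have the same supercuspidal support. Write $\Theta^{(j)}$ for the $j$-th derivative of $\Theta$, with $\Theta^{(0)}=\Theta$.

\begin{tham}[Section \ref{sec-fourier}]\label{transfer}
Let $\Theta$ be an irreducible representation of $G_n$, and let $\sigma$ be a distinguished irreducible subquotient of $\Theta^{(l)}$. Suppose that $\sigma$ is, up to isomorphism, the only irreducible subquotient of $\Theta^{(0)},\ldots,\Theta^{(l)}$ with symmetric support. Then some $(\nu^{1/2}\Theta^*)^{(j)}$, $0\le j\le n$, has a distinguished irreducible subquotient.
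\end{tham}

We apply Theorem \ref{transfer} to auxiliary ladders $\Theta$, which need not satisfy $\Theta^*\cong\Theta$. One choice of $\Theta$ passes distinction to a ladder with one more segment, and another passes it to a ladder with fewer segments. Theorem \ref{main} follows by induction on $t$.

Apart from general facts about $GL_n$, we quote four results, all stated below: Flicker's Gelfand trick, Kable's lemma on the mirabolic subgroup, the case $t=1$, and the list of the derivatives of a ladder \cite[Theorem 14]{LM}. The original proof rests on these as well. The results of \cite{Gur} on standard modules are neither used nor reproved.

The ingredients of Theorem \ref{transfer} have a history. Testing distinction on derivatives goes back to \cite{Fli93,Kab,AKT}, and it is the source of the further argument in \cite{Gur} mentioned above. The space of functionals that we use, and its Fourier symmetry, underlie the functional equation of the Asai integrals of generic representations \cite{Fli93,Kab}. The work closest in method is \cite{Mat14}. There a functional on the shifted highest derivative of a unitary representation is lifted to a functional invariant under the mirabolic subgroup of $H_n$, and Speh representations are then treated using ends of complementary series. Comparing the derivatives of a representation with those of its dual, and removing $\Ext$ groups with the Bernstein center, are ideas from the work of Chan and Savin on branching laws \cite{CS,Ch}. What we add is Theorem \ref{transfer} and the choice of the auxiliary ladders.

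Section 2 proves Theorem \ref{transfer}, and Section 3 deduces Theorem \ref{main}.

\section{Distinction of derivatives}

All representations are smooth, and $\Ext$ is taken in the smooth category. The group $G_0$ is trivial, and its irreducible representation $1$ counts as distinguished. We write $\Sch(X)$ for the locally constant compactly supported functions on $X$. Note that $\nu^{1/2}$ restricts to $|\det|_F$ on $H_n$.

\subsection{A consequence of the Gelfand trick}
The anti-involution $s(g)=(g^\tau)^{-1}$ of $G_n$ preserves every $H_n$-double coset. This has two well-known consequences \cite[Propositions 10--12]{Fli91}.
\begin{enumerate}
\item[(F1)] Every $H_n$-bi-invariant distribution on $G_n$ is invariant under $s$.
\item[(F2)] Every irreducible distinguished representation $\sigma$ satisfies $\sigma^*\cong\sigma$.
\end{enumerate}
We need a version of (F2) for $\Ext$ groups.

Recall from \cite{Ber} that the Bernstein center of $G_n$ consists of the conjugation-invariant distributions $z$ with $z*\Sch(G_n)\subset\Sch(G_n)$. It acts functorially on all representations. It acts on an irreducible $\sigma$ by scalars $z(\sigma)$, and two irreducible representations give the same scalars exactly when they have the same supercuspidal support. In particular, a representation of finite length is a direct sum of pieces indexed by supercuspidal supports.

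\begin{lem}\label{ext}
If the support of an irreducible representation $\sigma$ of $G_n$ is not symmetric, then $\Ext^i_{H_n}(\sigma,\C)=0$ for all $i$.
\end{lem}

\begin{proof}
Write $G=G_n$ and $H=H_n$. For $z$ in the Bernstein center, let $z^s$ be its image under $s$, so that $z^s(\sigma)=z(\sigma^*)$. Choose $z$ with $z(\sigma)\neq z(\sigma^*)$, and put $c=z-z^s$.

The distribution $D_z(\phi)=\int_H(z*\phi)(h)\,dh$ is $H$-bi-invariant, and so is $D_{z^s}$. Since $(z*\phi)\circ s=z^s*(\phi\circ s)$, we have
\[
D_z(\phi)=D_{z^s}(\phi\circ s)=D_{z^s}(\phi)
\]
by (F1). Applying this to the translates of $\phi$ gives $\int_H(c*\phi)(hg)\,dh=0$ for all $g\in G$. So, for $f\in\Ind_H^G\C$ and $\phi\in\Sch(G)$,
\[
\int_G(cf)(g)\phi(g)\,dg=\int_{H\backslash G}f(g)\int_H(c*\phi)(hg)\,dh\,dg=0 .
\]
Thus $c$ annihilates $\Ind_H^G\C$, and hence also $\Ext^i_G(\sigma,\Ind_H^G\C)=\Ext^i_H(\sigma,\C)$. But $c$ acts on this space by the non-zero scalar $c(\sigma)$.
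\end{proof}

\subsection{The Fourier transform}\label{sec-fourier}
Let $H_n$ act on $\Sch(F^n)$ by $(h\phi)(\xi)=\phi(\xi h)$. For a representation $\Theta$ of $G_n$, put
\[
B(\Theta)=\Hom_{H_n}(\Theta\otimes\Sch(F^n),\C).
\]

Let $P_m=G_{m-1}U_m$ be the mirabolic subgroup of $G_m$, and let $\Phi^\pm,\Psi^\pm$ be the normalized functors of \cite[\S3]{BZ77}, defined with a character of $E/F$. For $j\ge1$ we have $\Theta^{(j)}=\Psi^-(\Phi^-)^{j-1}\Theta$, and this has finite length if $\Theta$ does. For a representation $\kappa$ of $P_m$, put $b(\kappa)=\Hom_{P_m\cap H_m}(\kappa,\nu^{1/2})$. Kable's lemma (\cite[Proposition 1]{Kab}, \cite[Lemma 2.1]{Mat14}), applied to $\nu^{-1/2}\kappa$, says that
\begin{equation}\label{kable}
b(\Phi^+\kappa)\cong b(\kappa).
\end{equation}

\begin{lem}\label{filt}
There are spaces $B_0=B(\Theta),B_1,\ldots,B_n,B_{n+1}=0$ and, for $0\le j\le n$, exact sequences
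\[
0\to\Hom_{H_{n-j}}(\Theta^{(j)},\C)\to B_j\to B_{j+1}\to\Ext^1_{H_{n-j}}(\Theta^{(j)},\C).
\]
\end{lem}

\begin{proof}
Put $B_j=b((\Phi^-)^{j-1}\Theta)$ for $1\le j\le n$. The case $j=n$ is then a tautology.

For $j=0$, apply $\Hom_{H_n}(-,\C)$ to
\[
0\to\Theta\otimes\Sch(F^n\smallsetminus\{0\})\to\Theta\otimes\Sch(F^n)\to\Theta\to0 .
\]
The group $H_n$ is transitive on $F^n\smallsetminus\{0\}$, with stabilizer $P_n\cap H_n$ of modulus $\nu^{1/2}$. By Frobenius reciprocity, the invariant functionals on the first term form $b(\Theta)=B_1$.

For $0<j<n$, put $m=n-j+1$ and $\kappa=(\Phi^-)^{j-1}\Theta$. By \cite[Proposition 3.2]{BZ77} there is an exact sequence of $P_m$-modules
\[
0\to\Phi^+\Phi^-\kappa\to\kappa\to\nu^{1/2}\Theta^{(j)}\to0,
\]
where $U_m$ acts trivially on the last term. Take coinvariants under $U_m\cap H_m$, which is an exact functor, and apply $\Hom_{H_{m-1}}(-,\nu^{1/2})$. This gives the required sequence, because $b(\Phi^+\Phi^-\kappa)\cong B_{j+1}$ by \eqref{kable}.
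\end{proof}

\begin{lem}\label{fourier}
If $\Theta$ is irreducible, then $B(\Theta)\cong B(\nu^{1/2}\Theta^*)$.
\end{lem}

\begin{proof}
Let $\iota(g)={}^tg^{-1}$. The Fourier transform on $F^n$ satisfies $\widehat{h\phi}=|\det h|_F^{-1}\,\iota(h)\hat\phi$, so $\Sch(F^n)\circ\iota\cong\nu^{1/2}\Sch(F^n)$. By the theorem of Gelfand and Kazhdan \cite[Theorem 7.3]{BZ76}, $\Theta\circ\iota\cong\Theta^\vee$, and $\Theta^\vee$ agrees with $\Theta^*$ on $H_n$. Hence
\[
(\Theta\otimes\Sch(F^n))\circ\iota\cong\nu^{1/2}\Theta^*\otimes\Sch(F^n)
\]
as representations of $H_n$. Composing with $\iota$ does not change the invariant functionals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Consider the direct summand of $\Theta^{(l)}$ that belongs to the support of $\sigma$. All of its irreducible subquotients are isomorphic to $\sigma$. So $\sigma$ is a quotient of $\Theta^{(l)}$, and $B_l\neq0$ by Lemma \ref{filt}. For $j<l$, no irreducible subquotient of $\Theta^{(j)}$ has symmetric support, so $B_j\to B_{j+1}$ is onto by Lemma \ref{ext}. Hence $B(\Theta)\neq0$, and $B(\nu^{1/2}\Theta^*)\neq0$ by Lemma \ref{fourier}.

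Now apply Lemma \ref{filt} to $\nu^{1/2}\Theta^*$, and take the largest $j$ with $B_j\neq0$. Then $(\nu^{1/2}\Theta^*)^{(j)}$ is distinguished, and so is one of its irreducible subquotients.
\end{proof}

\section{Distinction of ladder representations}

\subsection{Notations}
Fix a supercuspidal representation $\rho\cong\rho^*$ of $G_d$. For $a,b\in\hf\Z$ with $a+b\in\Z_{\ge0}$, let $\langle a,b\rangle$ be the irreducible quotient of
\[
\nu^{1/2-a}\rho\times\nu^{3/2-a}\rho\times\cdots\times\nu^{b-1/2}\rho .
\]
This is a segment of length $a+b$. When $a+b=0$ it equals $1$ and is called \textit{empty}. We have $\langle a,b\rangle^*=\langle b,a\rangle$.

A \textit{sequence} will mean a strictly decreasing finite sequence contained in $\Z$ or in $\hf+\Z$. We write $\sum u$ for the sum of the entries of $u$, and $|u|$ for the multiset of their absolute values. Let $u,v$ be sequences of length $t$ with $u_i+v_{t+1-i}\in\Z_{\ge0}$ for all $i$. In this case we say that $L(u,v)$ is \textit{defined}, and let it be the Langlands quotient of
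\[
\langle u_t,v_1\rangle\times\langle u_{t-1},v_2\rangle\times\cdots\times\langle u_1,v_t\rangle .
\]
It is a ladder representation of $G_n$, where $n=d(\sum u+\sum v)$. We have $L(u,v)^*=L(v,u)$ and $\nu^{1/2}L(u,v)=L(u-\hf,v+\hf)$, where a scalar is added to every entry. Put $L(x)=L(x,x)$.

The non-empty segments of $L(u,v)$ are determined by its isomorphism class. So (F2) gives the following: if $L(u,v)$ is distinguished and $J=\{i: u_i+v_{t+1-i}>0\}$, then
\begin{equation}\label{selfdual}
\{u_i: i\in J\}=\{v_{t+1-i}: i\in J\}.
\end{equation}

Every ladder representation $\pi\cong\pi^*$ has the form $L(x)$, without empty segments, for some $\rho$. Indeed, a supercuspidal $\rho'$ in its support satisfies $\rho'^*\cong\nu^r\rho'$ with $r\in\Z$, and we take $\rho=\nu^{r/2}\rho'$. The consecutive segments $\langle x_i,x_{t+1-i}\rangle$ and $\langle x_{i+1},x_{t-i}\rangle$ are linked exactly when $x_{i+1}+x_{t+1-i}\ge0$. This condition is invariant under $i\mapsto t-i$. For odd $t$ the middle entry of $x$ is positive. Hence, for every $t$,
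\begin{equation}\label{kodd}
k\text{ is odd}\iff x_{\lfloor t/2\rfloor+1}\ge0 .
\end{equation}

The case $t=1$ is known, by \cite{Kab}, \cite[Corollary 1.6]{AKT} and \cite[Corollary 4.2]{Mat09}:
\begin{enumerate}
\item[(S)] There is $\gamma_0\in\Z/2\Z$, depending on $\rho$, such that for all $a>0$ the segment $\langle a,a\rangle$ is $\eta^e$-distinguished if and only if $e\equiv\gamma_0+2a-1\pmod 2$.
\end{enumerate}
For a sequence $x$ of length $t$, put
\[
\epsilon(x)=\gamma_0+2x_1+t\in\Z/2\Z .
\]
Here $x_1$ may be replaced by any entry of $x$. When $L(x)$ has no empty segments, $\epsilon(x)$ is the exponent $\gamma+t+1$ of Theorem \ref{main}.

Let $\chi$ be a character of $E^\times$ extending $\eta$. Then $\chi^*=\chi$. Replacing $\rho$ by $\chi\rho$ twists $L(x)$ by $\chi\circ\det$, interchanges distinction with $\eta$-distinction, and adds $1$ to $\epsilon(x)$. Theorem \ref{main} is therefore equivalent to the following statement, for all $\rho$:
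\begin{center}
\textit{If $L(x)$ has no empty segments, it is distinguished\\ if and only if $\epsilon(x)=0$ or $k$ is even.}
\end{center}

\subsection{Derivatives of ladders}
For sequences of length $t$, write $w\prec u$ if $w_1-u_1\in\hf+\Z$ and
\[
u_1>w_1>u_2>w_2>\cdots>u_t>w_t .
\]
By \cite[Theorem 14]{LM}, the irreducible subquotients of the derivatives of a ladder arise by shortening each segment from the left, possibly to nothing, so that its beginning stays below the original beginning of the segment above it. In our notation:
\begin{enumerate}
\item[(D)] The irreducible subquotients of the derivatives of $L(u-\hf,v)$, order $0$ included, are the $L(w,v)$ for which $w\prec u$ and $L(w,v)$ is defined.
\end{enumerate}
Empty segments do not affect this statement. If the segment with index $i$ is empty, then $w_i=u_i-\hf$ is forced, and the condition $w_{i-1}>u_i$ follows from $w_{i-1}\ge-v_{t+2-i}>-v_{t+1-i}=u_i-\hf$.

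For ladders, Theorem \ref{transfer} takes the following form.

\begin{lem}\label{key}
Let $u,v,w$ be sequences of length $t$ such that $w\prec u$ and $L(w,v)$ is defined and distinguished. Suppose that $w$ is the only sequence $w'\prec u$ for which
\begin{equation}\label{rival}
L(w',v)\text{ is defined},\qquad |w'|=|v|,\qquad \textstyle\sum w'\ge\sum w .
\end{equation}
Then $L(z,u)$ is defined and distinguished for some $z\prec v$.
\end{lem}

\begin{proof}
Since $w_i\le u_i-\hf$, the ladder $\Theta=L(u-\hf,v)$ is defined, and $\nu^{1/2}\Theta^*=L(v-\hf,u)$. By (D), $L(w,v)$ occurs in some $\Theta^{(l)}$, and the irreducible subquotients of $\Theta^{(0)},\ldots,\Theta^{(l)}$ are the $L(w',v)$ with $w'\prec u$ and $\sum w'\ge\sum w$.

Let $T$ be an indeterminate. The sum of $T^c$ over the members $\nu^c\rho$ of the support of $L(w',v)$, counted with multiplicity, is
\[
\frac{\sum_iT^{v_i}-\sum_iT^{-w'_i}}{T^{1/2}-T^{-1/2}} .
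\]
If the support is symmetric, this is invariant under $T\mapsto T^{-1}$. That means $\sum_i(T^{v_i}+T^{-v_i})=\sum_i(T^{w'_i}+T^{-w'_i})$, or $|w'|=|v|$. So Theorem \ref{transfer} applies to $\Theta$, and (D) for $L(v-\hf,u)$ gives the conclusion.
\end{proof}

\subsection{Jacquet's conjecture}
We first pass from $t-1$ segments to $t$. Empty segments are allowed in the next theorem.

\begin{thm}\label{exist}
Let $x$ be a sequence of length $t$ such that $L(x)$ is defined and $x_1+x_t>0$. If $\epsilon(x)=0$, then $L(x)$ is distinguished.
\end{thm}

\begin{proof}
We use induction on $t$, the case $t=1$ being (S). For $t\ge2$, put
\[
y=(x_1-\hf,\ldots,x_{t-1}-\hf).
\]
Then $y_i+y_{t-i}\ge x_i+x_{t+1-i}$ for $i<t$, and $\epsilon(y)=\epsilon(x)$. By induction, $L(y)$ is defined and distinguished. We apply Lemma \ref{key} with
\[
u=x,\qquad v=(x_1+\hf,\,y_1,\ldots,y_{t-1}),\qquad w=(y_1,\ldots,y_{t-1},\,-x_1-\hf).
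\]
Here $w\prec x$, and $L(w,v)=L(y)$ because the extra segment is empty.

Let $w'\prec x$ satisfy \eqref{rival}. Some $w'_i$ has absolute value $v_1$. Since $w'_i<x_1<v_1$, it equals $-v_1$, and then $w'_i+v_{t+1-i}\ge0$ forces $i=t$. So $w'_t=w_t$. For $i<t$ we have $w'_i\le x_i-\hf=w_i$. Now $\sum w'\ge\sum w$ gives $w'=w$.

Hence $L(z,x)$ is distinguished for some $z\prec v$, and it remains to show that $z=x$. The relation $z\prec v$ says that
\[
z_1=x_1,\qquad x_i\le z_i<x_{i-1}\quad(1<i<t),\qquad z_t<x_{t-1}.
\]
Let $J=\{i: z_i+x_{t+1-i}>0\}$. For $i\in J$, \eqref{selfdual} shows that $z_i$ is an entry of $x$, so $z_i=x_i$. For $i\notin J$ with $i<t$, we have $z_i=-x_{t+1-i}\le x_i$, so again $z_i=x_i$. Finally, $1\in J$ because $x_1+x_t>0$. So $x_1$ lies in the left side of \eqref{selfdual}, hence in the right side, which means that $t\in J$. Thus $z=x$.
\end{proof}

This already shows that every ladder representation $\pi\cong\pi^*$ is $\eta^{\gamma+t+1}$-distinguished.

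\subsection{The other sign}
The remaining assertions come from passing to fewer segments.

\begin{prop}\label{down}
Let $x$ be a sequence of length $t\ge2$ such that $L(x)$ is defined and distinguished. Let $y$ be a sequence of length $t-1$ in $x_1+\hf+\Z$ with
\[
x_1>y_1>x_2>\cdots>y_{t-1}>x_t .
\]
Suppose there is an index $r$ such that $y_i=x_{i+1}+\hf$ for all $i\neq r$, and such that $x_{r+1}\ge0$ or $y_r\le\hf$. Then there is a set $J\subset\{1,\ldots,t-1\}$ with these properties:
\begin{enumerate}
\item $J$ is stable under $i\mapsto t-i$, and contains every $i$ with $x_{i+1}+y_{t-i}\ge0$.
\item For $y_J=(y_i)_{i\in J}$, the ladder $L(y_J)$ is defined, has no empty segments, and is distinguished.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y_0=x_1+\hf$. We apply Lemma \ref{key} with $u=(y_0,\ldots,y_{t-1})$ and $v=w=x$.

Let $w'\prec u$ satisfy \eqref{rival}. Then $w'_i\le x_i$ for $i\neq r+1$, and $w'_{r+1}\le y_r-\hf$. Write $a^\pm=(|a|\pm a)/2$ for the positive and negative parts of a number $a$. From $|w'|=|x|$ and $\sum w'\ge\sum x$ we get
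\[
\textstyle\sum_i(w'_i)^-\le\sum_ix_i^-,\qquad\sum_i(w'_i)^+\ge\sum_ix_i^+ .
\]
If $x_{r+1}\ge0$, then $(w'_i)^-\ge x_i^-$ for every $i$, so $w'$ and $x$ have the same negative entries. If $y_r\le\hf$, then $(w'_i)^+\le x_i^+$ for every $i$, so they have the same positive entries. In both cases $|w'|=|x|$ now gives $w'=x$.

Hence $L(z,u)$ is distinguished for some $z\prec x$. Let $J$ be the set of $1\le i\le t$ with $z_i+y_{t-i}>0$. By \eqref{selfdual},
\[
\{z_i: i\in J\}=\{y_{t-i}: i\in J\}.
\]
No entry of $u$ lies below $x_t$, so $t\notin J$. For $i<t$, the only entry of $u$ between $x_{i+1}$ and $x_i$ is $y_i$, so $z_i=y_i$ for $i\in J$. It follows that $J$ is stable under $i\mapsto t-i$ and that $L(z,u)=L(y_J)$. Finally, $z_i>x_{i+1}$, so $x_{i+1}+y_{t-i}\ge0$ implies $i\in J$.
\end{proof}

\begin{thm}\label{odd}
Suppose that $L(x)$ has no empty segments and that $k$ is odd. If $L(x)$ is distinguished, then $\epsilon(x)=0$.
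\end{thm}

\begin{proof}
We use induction on the length $t$ of $x$, the case $t=1$ being (S). Let $t\ge2$ and $r=\lceil t/2\rceil$. By \eqref{kodd}, $x_{t-r+1}\ge0$.

Put $y_i=x_{i+1}+\hf$ for $1\le i<t$, with one exception: if this makes $y_r$ negative, let $y_r$ be instead the element of $\{0,\hf\}$ that lies in $x_1+\hf+\Z$. The exception can occur only for odd $t$. Then $x_r>0$, so we still have $x_r>y_r>x_{r+1}$. In all cases $y_r\ge0$, and Proposition \ref{down} applies.

Since $x_{t-r+1}+y_r\ge0$, the set $J$ contains $t-r$ and $r$. These are the middle indices of $\{1,\ldots,t-1\}$, and they coincide when $t$ is even. Hence the length $t'$ of $y_J$ satisfies $1\le t'<t$ and $t'\equiv t-1\pmod2$, and the entry of $y_J$ in position $\lfloor t'/2\rfloor+1$ is $y_r\ge0$. By \eqref{kodd} and induction, $\epsilon(y_J)=0$. Since the entries of $y$ lie in $x_1+\hf+\Z$, we have $\epsilon(x)=\epsilon(y_J)$.
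\end{proof}

\begin{thm}\label{even}
Suppose that $L(y)$ has no empty segments and that $k$ is even. Then $L(y)$ is distinguished.
\end{thm}

\begin{proof}
By \eqref{kodd}, $y$ has even length $2m$ and $y_{m+1}<0$. Also $y_m>0$, since $y_m+y_{m+1}>0$.

Suppose first that the entries of $y$ are integers. Inserting $0$ between $y_m$ and $y_{m+1}$ adds only the empty segment $\langle0,0\rangle$, so it does not change $L(y)$. But it changes $\epsilon$ by $1$. Theorem \ref{exist} therefore applies to one of the two sequences.

Suppose now that the entries of $y$ lie in $\hf+\Z$. Define a sequence $x$ of integers, of length $t=2m+1$, by
\[
x_1=y_1+\hf,\qquad x_{m+1}=0,\qquad x_{i+1}=y_i-\hf\quad(i\neq m).
\]
Then $x_1>y_1>x_2>\cdots>y_{2m}>x_t$, and $x_i+x_{t+1-i}\ge y_i+y_{t-i}>0$ for $i\le m$. So $x$ arises by inserting $0$ into a sequence covered by the first case, and $L(x)$ is distinguished.

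Apply Proposition \ref{down} with $r=m$. For $i\neq m$ we have $x_{i+1}+y_{t-i}=y_i+y_{t-i}-\hf>0$, so $i\in J$. Then also $m=t-(m+1)\in J$. Hence $y_J=y$, and $L(y)$ is distinguished.
\end{proof}

Theorems \ref{exist}, \ref{odd} and \ref{even} together prove Theorem \ref{main}.

\end{document}
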